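\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,stmaryrd,cite}

\newcommand{\lb}{\llbracket}
\newcommand{\rb}{\rrbracket}
\newcommand{\cyc}{\circlearrowright}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Pf}{\operatorname{Pf}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exam}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{Poisson brackets on the space of Dirac structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Machon constructed a Poisson bracket on the space of Poisson structures of a closed manifold with a volume form. We extend it to all Dirac structures on an arbitrary manifold $M$, twisted by any closed 3-form $H$. Every skew endomorphism of $TM\oplus T^*M$ gives a candidate bracket, and in dimension at least three we determine exactly which are Poisson: they correspond to the solutions of $\lambda\,dB-d\lambda\wedge B=\lambda^2H$, for a function $\lambda$ and a 2-form $B$. A version for Courant algebroids also contains the Evens--Lu bracket on Lagrangian subalgebras. We then test the two remaining hypotheses. A non-zero local bracket on Poisson structures that depends only on an orientation exists precisely when the dimension is even and at least four. Integrability cannot be dropped: on a 3-manifold no local Poisson bracket on all 2-vector fields restricts to Machon's, and in higher dimensions none acting by diffeomorphisms does.
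\end{abstract}
\maketitle

\section{Introduction and summary of the construction}

The subject of this paper is the space of all Dirac structures on a manifold $M$, and the Poisson brackets which that space carries. Our starting point is a theorem of Machon (Ref.~\cite{machon1}, Theorem 1). If $M$ is closed and orientable, each volume form $\mu$ determines a Poisson bracket $\{\cdot,\cdot\}_\mu$ on the space $\mathcal P(M)$ of Poisson structures on $M$.

We show that $\{\cdot,\cdot\}_\mu$ is the restriction of a Poisson bracket on the space of all Dirac structures, which also contains closed 2-forms and foliations. The manifold need not be compact or orientable. The extended bracket belongs to a family indexed by the skew endomorphisms of $TM\oplus T^*M$. Theorem~\ref{thm:main} gives a necessary and sufficient condition for a member of this family to be Poisson, in every dimension $n\geq3$ and with any twisting 3-form. Theorem~\ref{thm:courant} gives brackets for more general Courant algebroids.

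Two hypotheses then remain, the volume form and integrability. Theorem~\ref{thm:pf} shows that the volume form can be replaced by an orientation if and only if $n$ is even and $n\geq4$. As for integrability, the strongest form of Machon's theorem would say that, after adding terms which vanish on $\mathcal P(M)$, the bracket is Poisson on the vector space of all 2-vector fields. Theorem~\ref{thm:nogo} shows that this is false for local brackets on every closed orientable 3-manifold. For $n\geq4$ we prove it false only for brackets whose flows act by diffeomorphisms, as those of $\{\cdot,\cdot\}_\mu$ do. The general case in these dimensions is left open.

The closest earlier work is Ref.~\cite{machon2}, where Machon generalises his bracket to the Maurer--Cartan elements of certain differential graded Lie algebras. That construction requires the Maurer--Cartan set to be a cone, and its infinite-dimensional examples are Poisson and symplectic structures. Our method is instead an infinite-dimensional form of the $r$-matrix argument of Evens and Lu~\cite{evenslu}, who put a Poisson structure on the variety of Lagrangian subalgebras of a Drinfeld double (see also Ref.~\cite{lbm}). The link between the Courant bracket and volume-preserving diffeomorphisms is noted in Ref.~\cite{kw}, Remark 4.3. The bracket of Theorem~\ref{thm:pf} should be compared with Fine's symplectic structure on the space of symplectic forms with a fixed volume form~\cite{fine}. The symbol arguments of Section~\ref{sec:nogo} follow the method of Kirillov~\cite{kirillov}.

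\subsection{Summary of the construction}
Machon's bracket is
\begin{equation}\label{eq:machon}
\{F,G\}_\mu=\int_M\pi(\delta_{\pi,\mu}\beta_F,\delta_{\pi,\mu}\beta_G)\,\mu,
\end{equation}
where the 2-form $\beta_F$ is the derivative of $F$ and $\delta_{\pi,\mu}$ is the adjoint of $[\pi,\cdot]$. Up to sign, $\delta_{\pi,\mu}\beta_F$ records how $F$ changes under diffeomorphisms. On Dirac structures every section $e$ of $TM\oplus T^*M$ acts as a symmetry, and the resulting change in $F$ is $\int_M\langle m_F,e\rangle\mu$ for a section $m_F$. Given a skew endomorphism $R$ we set
\begin{equation}\label{eq:bracket}
\{F,G\}_R=\int_M\langle m_F,R\,m_G\rangle\,\mu .
\end{equation}
For $n\geq 3$ and a twisting form $H$, this is Poisson over every open subset of $M$ exactly when
\begin{equation}\label{eq:R}
R(X+\xi)=\tfrac{\lambda}{2}(\xi-X)+\iota_XB
\end{equation}
for a function $\lambda$ and a 2-form $B$ with
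\begin{equation}\label{eq:MC}
\lambda\,dB-d\lambda\wedge B=\lambda^2H .
\end{equation}
The choice $\lambda=1$, $B=0$, $H=0$ gives \eqref{eq:machon} on Poisson structures and the vorticity bracket of an ideal fluid on closed 2-forms.

\section{Preliminaries}

Unless stated otherwise, $M$ is any smooth manifold of dimension $n$ without boundary, and $\mu$ is a positive density on $M$. We write $A^p(M)$ for $p$-vector fields and $\cyc$ for the remaining cyclic permutations of three arguments.

A Courant algebroid~\cite{lwx} is a vector bundle $E\to M$ with a non-degenerate symmetric pairing, here of split signature, an anchor $\rho:E\to TM$, and a bracket on sections. Each $[e,\cdot]$ is a derivation of the bracket, and
\begin{equation}\label{eq:axioms}
\rho(e)\langle a,b\rangle=\langle[e,a],b\rangle+\langle a,[e,b]\rangle,\qquad [a,b]+[b,a]=D\langle a,b\rangle,
\end{equation}
where $\langle Df,e\rangle=\rho(e)f$. It follows that $[a,fb]=f[a,b]+(\rho(a)f)b$ and $[Df,\cdot]=0$. A compactly supported section $e$ generates a flow $\Phi^e_t$ of automorphisms of $E$, with $\frac{d}{dt}\Phi^e_ta=\Phi^e_t[e,a]$.

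A subbundle $L$ is Lagrangian if $L=L^\perp$. It is a Dirac structure~\cite{courant} if in addition its sections are closed under the bracket. It is then a Lie algebroid, whose differential we denote by $d_L$.

For a closed 3-form $H$, let $\mathbb T_HM$ be $TM\oplus T^*M$ with $\langle X+\xi,Y+\eta\rangle=\xi(Y)+\eta(X)$ and
$$[X+\xi,Y+\eta]=[X,Y]+\mathcal L_X\eta-\iota_Yd\xi+H(X,Y,\cdot).$$
The graph $\{X+\iota_X\omega\}$ of a 2-form is Dirac if and only if $d\omega=-H$. For $H=0$ the graph $\{\pi^\sharp\xi+\xi\}$ of a 2-vector field, where $\pi^\sharp\xi=\pi(\xi,\cdot)$, is Dirac if and only if $\pi$ is Poisson. For general $H$ one obtains twisted Poisson structures~\cite{sw}. The following fact is standard.

\begin{lem}\label{lem:omega}
On a Dirac structure $L\subset\mathbb T_HM$, the 2-form $\omega_L(X+\xi,Y+\eta)=\xi(Y)$ satisfies $d_L\omega_L=-\rho^*H$.
\end{lem}
\begin{proof}
For sections $a=X+\xi$, $b=Y+\eta$, $c=Z+\zeta$ of $L$, isotropy gives
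$$0=\langle[a,b],c\rangle=H(X,Y,Z)+\big(X\eta(Z)+\zeta([X,Y])+\cyc\big),$$
and $\zeta([X,Y])=-\omega_L([a,b],c)$.
\end{proof}

\section{Admissible functions and the space of Dirac structures}

Let $\mathcal D(E)$ be the set of Dirac structures in $E$, and put $\mathcal D(M,H)=\mathcal D(\mathbb T_HM)$.

\begin{defn}
A primitive admissible function of a Lagrangian subbundle $L$ is an integral $F(L)=\int_Mf(j_rL)\mu$. Here $f$ is a smooth function on the $r$-jets of Lagrangian subbundles, $r<\infty$, supported over a compact subset of $M$. Admissible functions are polynomials in primitive ones. Admissible functions on $\mathcal D(E)$ are their restrictions.
\end{defn}

We may also confine $L$ to an open subset of the bundle of Lagrangian subspaces, with $f$ defined only there. The construction and the proofs of the Jacobi identity are unchanged. For closed $M$, the subspaces transverse to $TM$ give the admissible functions of Ref.~\cite{machon1}.

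The velocity of a curve $L_t$ is the 2-form $\dot L(a,b)=\langle\dot a,b\rangle$ on $L$. For $L_t=\Phi^e_tL$ it equals $\langle[e,a],b\rangle$, a differential operator in $e$. Integration by parts therefore gives a unique compactly supported section $m_F=m_F(L)$ of $E$ with
$$e\cdot F:=\frac{d}{dt}\Big|_{t=0}F(\Phi^e_tL)=\int_M\langle m_F,e\rangle\mu .$$
If $F$ is primitive, $m_F$ is a smooth function of a finite jet of $L$.

\begin{lem}\label{lem:moment}
For every admissible $F$,
\begin{equation}\label{eq:comm}
e\cdot(e'\cdot F)-e'\cdot(e\cdot F)=-[e,e']\cdot F .
\end{equation}
If $L$ is Dirac, then $\Phi^e_tL$ has velocity $-d_L\langle e,\cdot\rangle$. Moreover $m_F(L)$ is a section of $L$, the vector field $\rho(m_F)$ is divergence-free, and $m_F(L)$ depends only on the restriction of $F$ to $\mathcal D(E)$.
\end{lem}
\begin{proof}
We have $\Phi^{e'}_s\Phi^e_t=\Phi^e_t\Phi^{e'_t}_s$ with $e'_t=\Phi^e_{-t}e'$. Applying this to $L$ and differentiating $F$ in $s$ and $t$ gives \eqref{eq:comm}. For sections $a,b$ of a Dirac structure, \eqref{eq:axioms} gives
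$$\langle[e,a],b\rangle=-\rho(a)\langle e,b\rangle+\rho(b)\langle e,a\rangle+\langle e,[a,b]\rangle,$$
which is the stated velocity. It vanishes when $e$ is a section of $L$, so $m_F$ lies in $L^\perp=L$. Taking $e=Df$ gives $\int_M(\rho(m_F)f)\mu=0$, so the divergence vanishes. The last claim holds because $\Phi^e_t$ preserves $\mathcal D(E)$.
\end{proof}

\section{The Poisson bracket $\{\cdot,\cdot\}_R$}

For a skew endomorphism $R$ of $E$, formula \eqref{eq:bracket} is a skew biderivation of the admissible functions, and by Lemma~\ref{lem:moment} it descends to $\mathcal D(E)$. Only the vanishing of $\Jac(F,G,K)=\{\{F,G\}_R,K\}_R+\cyc$ is in question.

\begin{thm}\label{thm:main}
Let $H$ be a closed 3-form on $M$ and $R$ a skew endomorphism of $\mathbb T_HM$.

\textup{(a)} If $R$ is given by \eqref{eq:R} with $\lambda,B$ satisfying \eqref{eq:MC}, then $\{\cdot,\cdot\}_R$ is a Poisson bracket on $\mathcal D(U,H)$ for every open set $U\subseteq M$.

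\textup{(b)} If $n\geq3$, no other $R$ has this property. If also $H$ is exact, no other $R$ gives a Poisson bracket on $\mathcal D(M,H)$.
\end{thm}

We begin with two formulas valid in any Courant algebroid. Write $a=m_F$, $b=m_G$, $c=m_K$.

\begin{lem}\label{lem:jac}
At every Lagrangian subbundle,
$$\Jac(F,G,K)=\int_M\big(\langle[Ra,Rb],c\rangle+\cyc\big)\mu .$$
\end{lem}
\begin{proof}
Fix $L$, and regard $f=Ra$, $g=Rb$, $k=Rc$ as fixed sections. Differentiating the two factors in \eqref{eq:bracket} gives, at $L$,
\begin{equation}\label{eq:deriv}
e\cdot\{F,G\}_R=e\cdot(g\cdot F)-e\cdot(f\cdot G).
\end{equation}
Also $\{\{F,G\}_R,K\}_R=k\cdot\{F,G\}_R$. The terms of the cyclic sum in which $F$ is differentiated twice are $k\cdot(g\cdot F)-g\cdot(k\cdot F)$. By \eqref{eq:comm} they equal $[g,k]\cdot F=\int_M\langle[Rb,Rc],a\rangle\mu$.
\end{proof}

\begin{lem}\label{lem:onshell}
Let $L$ be Dirac, $\lambda$ any function, and $P=R+\lambda/2$. Let $\sigma$ be the 2-form $\langle P\cdot,\cdot\rangle=\langle R\cdot,\cdot\rangle$ on $L$, and put $\tau=\lambda\,d_L\sigma-d_L\lambda\wedge\sigma$. Then
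$$\Jac(F,G,K)=\int_M\Big(\big(\langle[Pa,Pb],c\rangle+\cyc\big)-\tau(a,b,c)\Big)\mu .$$
\end{lem}
\begin{proof}
Insert $R=P-\lambda/2$ in Lemma~\ref{lem:jac}. The term $\langle[\lambda a,\lambda b],c\rangle$ vanishes because $L$ is Dirac. By \eqref{eq:axioms},
$$\langle[\lambda a,Pb],c\rangle=\lambda\rho(a)\sigma(b,c)-\lambda\sigma([c,a],b)-(\rho(c)\lambda)\sigma(a,b),$$
and hence
\begin{equation}\label{eq:tau}
\langle[\lambda a,Pb],c\rangle+\cyc=\tau(a,b,c).
\end{equation}
The other cross term is $\langle[Pa,\lambda b],c\rangle=-\langle[\lambda b,Pa],c\rangle+\rho(c)(\lambda\sigma(a,b))$. Its last summand integrates to zero since $\rho(c)$ is divergence-free. Its first has cyclic sum $-\tau(b,a,c)=\tau(a,b,c)$.
\end{proof}

For $R$ as in \eqref{eq:R} we have $P(X+\xi)=\lambda\xi+\iota_XB$. This is a 1-form, so $[Pa,Pb]=0$. Moreover $\sigma=\lambda\omega_L+\rho^*B$. Lemmas~\ref{lem:omega} and~\ref{lem:onshell} now give
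\begin{equation}\label{eq:theta}
\Jac(F,G,K)=\int_M\Theta(\rho a,\rho b,\rho c)\,\mu,\qquad\Theta=\lambda^2H-\lambda\,dB+d\lambda\wedge B,
\end{equation}
which proves (a).

For (b) we test the bracket on graphs of 2-forms. Let $U$ be a ball, or all of $M$ if $H$ is exact, and choose $\omega$ on $U$ with $d\omega=-H$. Its value at a given point can be prescribed, by adding an exact form. Work in a chart where $\mu$ is Lebesgue measure. For constant vectors $v,w$ and a compactly supported function $f$, consider $F(\omega)=\int f\,\omega(w,v)\mu$. A cut-off in the fibre makes $F$ admissible without changing it near the chosen $\omega$. By Lemma~\ref{lem:moment},
\begin{equation}\label{eq:test}
m_F=X+\iota_X\omega,\qquad X=w(f)v-v(f)w .
\end{equation}
Let $\chi$ be a bump function and $p$ a linear function with $p(v)=0$, $p(w)=1$. Taking $f=t^{-1}\chi\sin(tp)$ or $f=-t^{-1}\chi\cos(tp)$ produces the vector fields
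\begin{equation}\label{eq:waves}
\chi\cos(tp)\,v+O(t^{-1}),\qquad\chi\sin(tp)\,v+O(t^{-1}),
\end{equation}
where the errors have first derivatives bounded as $t\to\infty$. We can also make $X$ equal to any constant vector on the support of $\chi$.

\begin{lem}\label{lem:shape}
If $n\geq3$ and $\{\cdot,\cdot\}_R$ is Poisson on $\mathcal D(U,H)$, then $R$ has the form \eqref{eq:R} on $U$.
\end{lem}
\begin{proof}
Identify the graph of $\omega$ with $TU$. Then $\sigma(X,Y)=\langle R(X+\iota_X\omega),Y+\iota_Y\omega\rangle$. Define $N_\omega X=\rho R(X+\iota_X\omega)$, and for a 2-form $\zeta$ put $\zeta^N=\zeta(N_\omega\cdot,\cdot)+\zeta(\cdot,N_\omega\cdot)$. Skewness of $R$ shows that a variation of $\omega$ changes $\sigma$ by $\dot\sigma=-\dot\omega^N$.

Let $F,G,K$ be test functions with vector fields $X,Y,Z$. Then $\{F,G\}_R=-\int\sigma(X,Y)\mu$, and by Lemma~\ref{lem:moment} the Hamiltonian vector field of $K$ is $\dot\omega=-d\iota_Z\sigma$. Thus
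$$\Jac(F,G,K)=-\int\big((d\iota_Z\sigma)^N(X,Y)+\cyc\big)\mu .$$
Let $X,Z$ be the two fields in \eqref{eq:waves}, let $Y$ be independent of $t$ and constant on the support of $\chi$, and put $\zeta=dp\wedge\iota_v\sigma$. The integrand is $t\chi^2\zeta^N(v,Y)+O(1)$. As $\chi$ and $Y$ are arbitrary and $\iota_v\zeta=0$, we obtain pointwise
$$\iota_{N_\omega v}(dp\wedge\iota_v\sigma)=0\qquad\text{whenever }p(v)=0.$$
Suppose $\iota_v\sigma\neq0$. Since $n\geq3$, the covectors $dp$ that annihilate $v$ and are independent of $\iota_v\sigma$ span the annihilator of $v$. Each of them annihilates $N_\omega v$, so $N_\omega v\in\mathbb Rv$. Hence $N_\omega$ is a scalar at every point where $\sigma\neq0$.

At a fixed point, $\sigma$ is a polynomial in the value of $\omega$. If this polynomial is non-zero, $N_\omega$ is a scalar for all $\omega$, by density. If it is zero, then $\zeta^N=0$ for all $\zeta$, that is, $N_\omega v\wedge v'+v\wedge N_\omega v'=0$ for all $v,v'$. Wedging with $v$ and using $n\geq3$ shows again that $N_\omega$ is a scalar.

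Taking $\omega=0$ at the point shows that $\rho R$ acts on $TM$ as a scalar $-\lambda/2$. Therefore $X\mapsto\rho R(\iota_X\omega)$ is a scalar too. For $\omega$ of rank two this map is singular, hence zero. So $\rho R$ vanishes on $T^*M$, and skewness gives \eqref{eq:R}.
\end{proof}

It remains to show that $\Theta=0$. Given vectors $v,v',v''$, choose $p\neq0$ with $p(v)=p(v')=0$. Use \eqref{eq:theta} with vector fields asymptotic to $\chi\cos(tp)v$ and $\chi\cos(tp)v'$, and a third equal to $v''$ on the support of $\chi$. As $t\to\infty$ we find $\int\chi^2\Theta(v,v',v'')\mu=0$ for every $\chi$, so $\Theta=0$. Theorem~\ref{thm:main} is proved.

\begin{exam}
Let $H=0$ and let $\pi$ be Poisson, so that $m_F=\pi^\sharp\xi_F+\xi_F$. The 1-form $\xi_F$ is characterised by
\begin{equation}\label{eq:xi}
\int_M\xi_F(V)\mu=\int_M\beta_F(\mathcal L_V\pi)\mu\qquad\text{for all vector fields }V,
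\end{equation}
so it is $\delta_{\pi,\mu}\beta_F$ up to a universal sign. We get
$$\{F,G\}_R=\int_M\big(\lambda\,\pi(\xi_F,\xi_G)-B(\pi^\sharp\xi_F,\pi^\sharp\xi_G)\big)\mu .$$
For closed orientable $M$, the case $B=0$, $\lambda=1$ is Theorem 1 of Ref.~\cite{machon1}, and the case $B=0$ with $\lambda$ nowhere zero is its Corollary 2.
\end{exam}

\begin{exam}
On closed 2-forms, $\lambda=1$ and $B=0$ give $\{F,G\}_R=-\int_M\omega(X_F,X_G)\mu$, where $X_F=\rho(m_F)$. If $\omega=d\alpha$ this is $\int_M\alpha([X_F,X_G])\mu$, the Lie--Poisson bracket of an ideal fluid with vorticity $\omega$~\cite{ak}. For symplectic forms, compare Ref.~\cite{machon2}.
\end{exam}

\begin{rem}
Replacing $\mu$ by $f\mu$ amounts to replacing $R$ by $R/f$, which preserves \eqref{eq:MC}. Where $\lambda\neq0$, the equation reads $d(B/\lambda)=H$. A solution with $\lambda$ nowhere zero thus exists if and only if $H$ is exact. Every $H$ admits solutions with $\lambda\not\equiv0$: take $\lambda$ supported in a ball and $B/\lambda$ a local primitive of $H$. In all cases the Hamiltonian vector field of $G$ is the infinitesimal gauge transformation by the exact 2-form $-d(Pm_G)$.
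\end{rem}

\subsection{Other Courant algebroids}

\begin{thm}\label{thm:courant}
Let $E=A\oplus C$ be a Courant algebroid, where $A$ and $C$ are Dirac structures and $\rho(C)=0$. For any function $\lambda$, the endomorphism $R=\frac\lambda2(\mathrm{pr}_C-\mathrm{pr}_A)$ defines a Poisson bracket on $\mathcal D(E)$.
\end{thm}
\begin{proof}
Write $\Upsilon(a,b,c)=\langle[a,b],c\rangle$ and $a=a_A+a_C$. In Lemma~\ref{lem:onshell} we have $P=\lambda\,\mathrm{pr}_C$, so $\sigma=\lambda\sigma_0$ with $\sigma_0(a,b)=\langle a_C,b\rangle$, and $\tau=\lambda^2d_L\sigma_0$. Equation \eqref{eq:tau} with $\lambda=1$ gives $d_L\sigma_0(a,b,c)=\Upsilon(a,b_C,c)+\cyc$. As $C$ is isotropic with zero anchor, $[Pa,Pb]=\lambda^2[a_C,b_C]$. The integrand of Lemma~\ref{lem:onshell} is therefore $-\lambda^2(\Upsilon(a_A,b_C,c)+\cyc)$.

By \eqref{eq:axioms},
$$\Upsilon(e_1,e_2,e_3)-\Upsilon(e_2,e_3,e_1)=\rho(e_3)\langle e_1,e_2\rangle-\rho(e_2)\langle e_1,e_3\rangle.$$
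Since $\Upsilon$ vanishes on each of $L$, $A$ and $C$,
\begin{align*}
0=\Upsilon(a,b,c)&=\Upsilon(a_A,b_C,c)+\Upsilon(a,b_A,c_C)+\Upsilon(a_C,b,c_A)\\
&=\big(\Upsilon(a_A,b_C,c)+\cyc\big)-\rho(b)\langle a,c_C+c_A\rangle .
\end{align*}
The last term is zero because $L$ is isotropic, so the integrand vanishes.
\end{proof}

When $M$ is a point this is, up to normalisation, the bracket of Ref.~\cite{evenslu}. Taking $C=A^*$ with zero bracket gives a Poisson bracket on the space of Poisson structures of any Lie algebroid $A$. The hypothesis $\rho(C)=0$ cannot be deleted. If $n\geq3$, $A=TM$, $\lambda=1$ and $C$ is the graph of a non-zero Poisson structure, the Jacobi identity fails by Theorem~\ref{thm:main}(b).

\section{Removing the volume form}

From now on $M$ is closed and oriented, $H=0$, and $\mu$ is a positive volume form. We use \eqref{eq:xi} to define $\xi_F$ at every 2-vector field.

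\begin{defn}
A local bracket on $A^2(M)$ is one of the form $\{F,G\}=\int_M\beta_F(\mathcal H_\pi\beta_G)\mu$. Here $\mathcal H_\pi:\Omega^2(M)\to A^2(M)$ is a skew-adjoint differential operator of fixed finite order, whose coefficients are smooth functions of a finite jet of $\pi$.
\end{defn}

\begin{thm}\label{thm:pf}
There is a local bracket inducing a non-zero Poisson bracket on $\mathcal P(M)$, invariant under all orientation-preserving diffeomorphisms, if and only if $n=2k\geq4$. In that case one such bracket is
\begin{equation}\label{eq:pf}
\{F,G\}_{\Pf}=\int_M\Pf(\pi)\,\pi(\xi_F,\xi_G)\,\mu,\qquad\Pf(\pi)=\mu(\pi^k)/k!\,.
\end{equation}
\end{thm}
\begin{proof}
Replacing $\mu$ by $f\mu$ multiplies $\Pf(\pi)$ by $f$ and divides $\xi_F$ by $f$. So \eqref{eq:pf} is independent of $\mu$, and hence invariant.

Fix a Poisson structure $\pi$ and let $\lambda$ be the function $\Pf(\pi)$. At $\pi$, the Hamiltonian vector field of $K$ is $-\mathcal L_{\lambda Z}\pi$, where $Z=\pi^\sharp\xi_K$ is divergence-free. Along it the Pfaffian changes at the rate $\lambda\operatorname{div}(\lambda Z)-\lambda Z(\lambda)=0$. The Jacobiator at $\pi$ therefore equals that of the bracket \eqref{eq:R} with this fixed $\lambda$ and $B=0$. It vanishes by Theorem~\ref{thm:main}(a).

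To see that \eqref{eq:pf} is non-zero, use the following standard construction. Pull back a constant symplectic Poisson structure on $\mathbb R^n$ to the unit ball by a radial diffeomorphism, equal to the identity near $0$ and to $r\mapsto e^{1/(1-r)}$ near the boundary. The result is flat at the boundary, so it extends by zero to a Poisson structure on $M$. Near $0$, take $\mu$ to be Lebesgue measure. On the test functions \eqref{eq:test}, the bracket is then a non-zero multiple of $\int\omega(X,Y)\mu$ with $\omega$ constant. Choose $\omega(v,v')\neq0$ and, using $n\geq4$, a non-zero $p$ with $p(v)=p(v')=0$. The fields asymptotic to $\chi\cos(tp)v$ and $\chi\cos(tp)v'$ give a non-zero value for large $t$.

Conversely, suppose a local bracket is invariant on $\mathcal P(M)$. For Poisson $\pi$, the operator $\mathcal H_\pi$ on density-valued 2-forms is then natural. Let $q$ be a point near which $\pi$ has constant rank less than $n$. In Darboux coordinates centred at $q$, the dilation $z\mapsto tz$ of a transverse coordinate preserves $\pi$, and agrees near $q$ with a diffeomorphism isotopic to the identity. Pull-back multiplies each Taylor coefficient of a density-valued 2-form at $q$ by a positive power of $t$. It multiplies each component of a 2-vector at $q$ by a non-positive power. So $\mathcal H_\pi$ vanishes at $q$. For odd $n$ such points are dense, and $\mathcal H_\pi=0$.

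For $n=2$ we must also consider points where $\pi\neq0$. In Darboux coordinates $\mathcal H_\pi$ is a scalar operator whose full symbol at each point is $SL_2(\mathbb R)$-invariant. It thus has order zero and, being skew-adjoint, vanishes.
\end{proof}

\section{The non-integrable case}\label{sec:nogo}

For $n\leq2$ every 2-vector field is Poisson, so assume $n\geq3$. We say that a local bracket \emph{acts by diffeomorphisms} if $\{F,G\}=\int_M\xi_F(S_\pi\xi_G)\mu$, where $S_\pi:\Omega^1(M)\to A^1(M)$ is a skew-adjoint differential operator depending locally on $\pi$. Formula \eqref{eq:machon} is the case $S_\pi=-\pi^\sharp$.

\begin{thm}\label{thm:nogo}
Let $\{\cdot,\cdot\}$ be a local bracket on $A^2(M)$ that agrees with $\{\cdot,\cdot\}_\mu$ at every Poisson structure. Suppose that $n=3$, or that $n\geq4$ and the bracket acts by diffeomorphisms. Then it does not satisfy the Jacobi identity on $A^2(M)$.
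\end{thm}

We assume the Jacobi identity and linearise at a Poisson structure of rank two. Choose a coordinate box $U$ on which $\mu$ is Lebesgue measure, with coordinates $x,y,z_1,\dots,z_{n-2}$, and put $z=z_1$. We shall shrink $U$ when convenient. Multiplying $\partial_x\wedge\partial_y$ by a cut-off gives a Poisson structure $\pi_0$ on $M$ equal to $\partial_x\wedge\partial_y$ on $U$. For functions on $U$ write $\{u,h\}=X_uh=u_xh_y-u_yh_x$.

Let $d'$ be the exterior derivative in $x,y$. A leafwise 1-form is a combination of $dx$ and $dy$, and we identify its derivative $d'w$ with a function. We need two lemmas on differential operators of finite order on $U$.

\begin{lem}\label{lem:koszul}
Let $T$ be a linear or multilinear differential operator with $d'\circ T=0$.

\textup{(a)} If $T$ takes values in functions, then $T=0$.

\textup{(b)} If $T$ takes values in leafwise 1-forms, then $T=d'\circ T'$ for a unique differential operator $T'$.

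Moreover, \textup{(c)} no differential operator $\psi$ satisfies $d'\psi(d'h)=d'h$ for all $h$.
\end{lem}
\begin{proof}
A function-valued operator is uniquely a finite sum $\sum_I\partial^I\circ T_I$, with each $T_I$ of order zero in the first argument. These operators thus form a free module over $\mathbb R[\partial_x,\partial_y]$, and (a), (b) express the exactness of the Koszul complex. In (c), part (a) would give $\psi(d'h)=h$, which fails for $h=1$.
\end{proof}

\begin{lem}\label{lem:symbol}
Let $V_\beta$ be a scalar differential operator of order at most $k$, where $k\geq1$, depending on a section $\beta$ of a vector bundle through a linear differential operator. If all commutators $[V_\beta,V_{\beta'}]$ have order less than $2k-1$, then every $V_\beta$ has order less than $k$.
\end{lem}
\begin{proof}
The symbols of order $k$ Poisson commute on $T^*U$. Suppose they are not all zero, and let $r$ be their order in $\beta$. At a point where this order is attained, write the top part as $s(p;\ell)\beta$. It has degree $k$ in the covector $p$, and degree $r$ in the covector $\ell$ which stands for derivatives of $\beta$. The part of the Poisson bracket of order $r$ in $\beta$ and $r+1$ in $\beta'$ is $\big(\ell'\cdot\partial_ps(p;\ell)\beta\big)\big(s(p;\ell')\beta'\big)$. This is a product of non-zero polynomials, a contradiction.
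\end{proof}

Decompose a 2-form on $U$ as
$$\beta=u\,dx\wedge dy+\sum_idz_i\wedge w_i+\sum_{i<j}c_{ij}\,dz_i\wedge dz_j,$$
with $w_i$ leafwise, and put $w=w_1$. The components $u$ of $\beta',\beta''$ will be written $u',u''$. Let $\mathcal N$ be the space of 2-forms with $u=0$ and $d'w_i=0$ for all $i$.

For $\beta$ compactly supported in $U$, let $F_\beta(\pi)=\int\beta(\pi)\mu$. At $\pi_0$, integration by parts in \eqref{eq:xi} gives
\begin{equation}\label{eq:xibeta}
\xi_\beta:=\xi_{F_\beta}=d'u+\sum_i(d'w_i)\,dz_i,\qquad\pi_0^\sharp\xi_\beta=X_u .
\end{equation}
Define $\lb\beta,\beta'\rb$ to be the derivative of $\{F_{\beta'},F_\beta\}$ at $\pi_0$. This is a skew bidifferential operator, so it is defined for all 2-forms on $U$.

\begin{lem}\label{lem:lin}
The operation $\lb\cdot,\cdot\rb$ is a Lie bracket, and $\lb\beta,\beta'\rb-du\wedge du'\in\mathcal N$. There is a skew bidifferential operator $b$, with values in functions, such that
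\begin{gather}
w(\lb\beta,\beta'\rb)=u_z\,d'u'-u'_z\,d'u+d'b(\beta,\beta'),\label{eq:w}\\
b(\lb\beta,\beta'\rb,\beta'')+\cyc=\frac{\partial(u,u',u'')}{\partial(x,y,z)}.\label{eq:det}
\end{gather}
\end{lem}
\begin{proof}
Since $X_u$ preserves $\pi_0$, the Hamiltonian vector field of $F_\beta$ vanishes at $\pi_0$. The derivative of $\{F_\beta,G\}$ at $\pi_0$ therefore depends on $G$ only through its derivative there. Differentiating the Jacobi identity now shows that $\lb\cdot,\cdot\rb$ is a Lie bracket.

The flow of a vector field $W$ keeps $\pi_0$ in $\mathcal P(M)$. So $W\cdot\{F,G\}$ can be computed from \eqref{eq:deriv}, with $R(X+\xi)=\frac12(\xi-X)$. Take $F=F_{\beta'}$ and $G=F_\beta$. The sections $f,g$ in \eqref{eq:deriv} have zero velocity at $\pi_0$, so \eqref{eq:comm} gives
\begin{align*}
W\cdot\{F,G\}&=\int\big(\langle\mathcal L_WRm_F,m_G\rangle-\langle\mathcal L_WRm_G,m_F\rangle\big)\mu\\
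&=-\int W\big(\pi_0(\xi_F,\xi_G)\big)\mu=\int W\{u,u'\}\,\mu .
\end{align*}
Thus $\xi_{\lb\beta,\beta'\rb}=d\{u,u'\}$. By \eqref{eq:xibeta}, $du\wedge du'$ has the same 1-form $\xi$. Lemma~\ref{lem:koszul}(a) shows that the difference lies in $\mathcal N$, and Lemma~\ref{lem:koszul}(b) gives \eqref{eq:w}.

Let $\Delta$ be the right side of \eqref{eq:det}. The 1-form $\{u,u'\}du''+\cyc$ has no $dx$ or $dy$ component, and its $dz$ component is $\Delta$. Hence the $w$ component of $d\{u,u'\}\wedge du''+\cyc$ is $-d'\Delta$. The $w$ component of the Jacobi identity therefore says that $d'$ annihilates the difference of the two sides of \eqref{eq:det}. Now apply Lemma~\ref{lem:koszul}(a).
\end{proof}

In particular $\mathcal N$ is an ideal. We next determine how the Lie algebra acts on it.

\begin{lem}\label{lem:action}
After shrinking $U$, there is $\epsilon\in\{0,1\}$ such that $b(\beta,\nu)=\epsilon\{u,h\}$ for all $\beta$ and all $\nu\in\mathcal N$ with $w(\nu)=d'h$.
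\end{lem}
\begin{proof}
We first construct vector fields $V_\beta$, depending on $\beta$ through a linear differential operator, with
\begin{equation}\label{eq:hom}
V_{\lb\beta,\beta'\rb}=[V_\beta,V_{\beta'}],\qquad V_\nu=0\quad\text{for }\nu\in\mathcal N.
\end{equation}

Suppose the bracket acts by diffeomorphisms, and put $V_\beta=-S_{\pi_0}\xi_\beta$. For $\nu\in\mathcal N$ we have $\xi_\nu=0$ at $\pi_0$, so $V_\nu=0$. The derivative of $\{F_\nu,F_\beta\}$ at $\pi_0$ is $-\int\nu(\mathcal L_{V_\beta}\dot\pi)\mu$, which means that
\begin{equation}\label{eq:lie}
\lb\beta,\nu\rb=\mathcal L_{V_\beta}\nu+(\operatorname{div}V_\beta)\nu .
\end{equation}
This action of vector fields on $\mathcal N$ is faithful, as one sees from the leading term in $t$ for $\nu=dz\wedge d'e^{tp}$ with $p$ linear. The Jacobi identity then gives \eqref{eq:hom}.

Suppose instead that $n=3$. Then $\mathcal N$ consists of the forms $jh=dz\wedge d'h$. Put $V_\beta h=b(\beta,jh)$, so that $\lb\beta,jh\rb=j(V_\beta h)$. The Jacobi identity and Lemma~\ref{lem:koszul}(a) give the first equation in \eqref{eq:hom}. If the maximal order of the $V_\beta$ were $k\geq2$, their commutators would have order at most $k<2k-1$, contradicting Lemma~\ref{lem:symbol}. Also $V_\beta$ annihilates functions of $z$. So it is a vector field tangent to the planes $z=\text{const}$.

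By skewness, $V_{jh}h'=\kappa\{h,h'\}$ for some function $\kappa$. Suppose that $\kappa\neq0$ on some box. The identity $[V_\beta,V_{jh}]=V_{j(V_\beta h)}$ says that $V_\beta$ preserves $\kappa\pi_0$, and hence the leafwise area form $\kappa^{-1}dx\wedge dy$. By Lemma~\ref{lem:koszul}(b), $V_\beta=\kappa X_{\psi(\beta)}$ for a differential operator $\psi$. Taking $\beta=jh$ gives $d'\psi(jh)=d'h$, contradicting Lemma~\ref{lem:koszul}(c). So $\kappa=0$, and \eqref{eq:hom} holds in this case too.

We now solve \eqref{eq:hom}. If $u=u'=0$ then $\lb\beta,\beta'\rb\in\mathcal N$, so $V_\beta$ and $V_{\beta'}$ commute. By Lemma~\ref{lem:symbol} with $k=1$, they vanish. Thus $V_\beta=V_u$ depends only on $u$, and $V_{\{u,u'\}}=[V_u,V_{u'}]$.

Suppose $V\neq0$. Let $r$ be its order in $u$, and shrink $U$ so that its vector-valued symbol $v(\ell)$ is non-zero at each point. The part of $[V_u,V_{u'}]$ of order $r$ in $u$ and $r+1$ in $u'$ is $\ell'(v(\ell))\,v(\ell')\neq0$. So the commutator has total order exactly $2r+1$, while $V_{\{u,u'\}}$ has total order exactly $r+2$. Hence $r=1$. Comparing these parts gives $\ell'(v(\ell))=\pi_0(\ell,\ell')$, that is, $V_u=X_u+uV_1$. Finally $[V_1,V_u]=0$ for all $u$, and the second-order part in $u$ forces $V_1=0$.

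So $V_\beta=\epsilon X_u$ with $\epsilon\in\{0,1\}$. For $n=3$ this is the claim. In the other case \eqref{eq:lie} gives $w(\lb\beta,\nu\rb)=\epsilon\,d'\{u,h\}$, and the claim follows from \eqref{eq:w} and Lemma~\ref{lem:koszul}(a).
\end{proof}

It remains to exclude both values of $\epsilon$. Put $\beta_1=dx\wedge dy$.

Suppose $\epsilon=0$. Then $b$ vanishes when either argument lies in $\mathcal N$, so in \eqref{eq:det} we may replace $\lb\beta,\beta'\rb$ by $du\wedge du'$. Let $\beta_z=d(zx)\wedge dy$, whose component $u$ is $z$. Take $(u,u')=(x,y)$ and $\beta''=\beta_z$. As $dy\wedge dz$ and $dz\wedge dx$ lie in $\mathcal N$, we get $b(\beta_1,\beta_z)=1$. Taking $(u,u')=(zx,y)$ and $\beta''=\beta_1$ gives $b(\beta_z,\beta_1)=0$. This contradicts the skewness of $b$.

Suppose $\epsilon=1$. For a leafwise 1-form $\alpha$ put $T_\beta\alpha=b(\beta,dz\wedge\alpha)$. By Lemma~\ref{lem:action}, $T_\nu=0$ for $\nu\in\mathcal N$, and $T_\beta d'h=\{u,h\}$. The form $\lb\beta,dz\wedge\alpha\rb$ lies in $\mathcal N$ and has $w$ component $d'T_\beta\alpha$. So \eqref{eq:det} with $\beta''=dz\wedge\alpha$ reads
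$$T_{du\wedge du'}\alpha=\{u,T_{\beta'}\alpha\}-\{u',T_\beta\alpha\}.$$
Taking $\beta'=\beta_1$ gives $\{u,T_{\beta_1}\alpha\}=0$ for all $u$, so $T_{\beta_1}=0$ by Lemma~\ref{lem:koszul}(a). Now take $(u,u')=(x,y)$. We find $\partial_xT_\beta\alpha+\partial_yT_{\beta'}\alpha=0$, and Lemma~\ref{lem:koszul}(b) gives a differential operator $\psi$ with
$$(T_\beta\alpha)\,dy-(T_{\beta'}\alpha)\,dx=d'\psi(\alpha).$$
For $\alpha=d'h$ the left side equals $d'h$. This contradicts Lemma~\ref{lem:koszul}(c), and Theorem~\ref{thm:nogo} is proved.

\begin{rem}
For $n\geq4$, the assumption that the bracket acts by diffeomorphisms is used only in Lemma~\ref{lem:action}. Without it the action on $\mathcal N$ is by matrix differential operators, to which Lemma~\ref{lem:symbol} does not apply. We do not know whether the assumption can be removed, and we make no claim about non-local extensions.
\end{rem}

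\end{document}
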